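\documentclass{amsart}
\usepackage{amssymb}
\usepackage{url}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\N}{\mathbb{N}}
\newcommand{\defeq}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\euler}[1]{\tilde\chi\left({#1}\right)}
\newcommand{\comple}[1]{\overline{#1}}
\newcommand{\proofPart}[1]{\par\smallskip\noindent{\bfseries\boldmath #1:}}
\newcommand{\PM}[1]{\mathcal{M}_{#1}}
\newcommand{\eps}{\varepsilon}

\newcommand{\NP}{\ensuremath{\text{\tt NP}}}
\newcommand{\coNP}{\ensuremath{\text{\tt co-NP}}}
\newcommand{\sP}{\ensuremath{\text{\#\tt P}}}
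\newcommand{\GapP}{\ensuremath{\text{\tt GapP}}}
\newcommand{\PP}{\ensuremath{\text{\tt PP}}}
\newcommand{\CeqP}{\ensuremath{\text{\tt C}_{=}\text{\tt P}}}
\newcommand{\SAT}{\ensuremath{\text{\tt SAT}}}
\newcommand{\Ezero}{\ensuremath{\text{\tt E}_{0}}}
\newcommand{\Egtzero}{\ensuremath{\text{\tt E}_{>0}}}

\title[Euler Characteristic of Complexes with Small Singular Set]
{Complexity and Algorithms for Euler Characteristic of Complexes with
  Small Singular Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Roune and S\'aenz-de-Cabez\'on proved that it is \sP{}-hard to compute
the Euler characteristic of a simplicial complex from its facets. We
show that the problem is \GapP{}-complete under parsimonious
reductions already for closed orientable normal pseudomanifolds, and
we determine how singular they have to be. If singular faces have at
most $s$ vertices, then the Euler characteristic can be computed in
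time $(2+\eps)^sN^{O(1)}$, where $N$ is the input size. In particular
the time is polynomial for triangulated manifolds of unbounded
dimension. Time $(2-\eps)^sN^{O(1)}$ is impossible under the strong
exponential time hypothesis, even for pseudomanifolds.
\end{abstract}

\maketitle

\section{Introduction}

The Euler characteristic is the most basic numerical invariant of a
triangulated space, and such a space is usually stored as its list of
facets. For a simplicial complex $\Delta$ we use the \emph{reduced
  Euler characteristic}
\[
\euler\Delta\defeq-\sum_{\sigma\in\Delta}(-1)^{\card\sigma}=\chi(\Delta)-1.
\]
Throughout, $\Delta$ is given by its vertices and facets. We write $N$
for the length of this input, $n$ for the number of vertices, $m$ for
the number of facets and $d$ for the largest number of vertices in a
facet.\footnote{So $\Delta$ has dimension $d-1$, and the dimension is
  part of the input. Logarithms have base 2.}

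Answering a question of Kaibel and Pfetsch \cite{KP}, Roune and
S\'aenz-de-Cabez\'on \cite[Theorem 1]{RS} proved that computing
$\euler\Delta$ is \sP{}-complete, once an offset is added to make the
output non-negative. The complexes in their reduction come from graphs
and need not resemble manifolds at all. We ask how close to a manifold
a hard instance can be. The answer is governed by a single parameter,
the largest number $s$ of vertices in a singular face.

In Section \ref{sec:complexity} we prove that the problem keeps its
full difficulty on closed orientable normal pseudomanifolds, even if
$s\leq d^\theta$ for an arbitrarily small fixed $\theta>0$. Every
function in \GapP{} is the reduced Euler characteristic of such a
pseudomanifold that can be built in polynomial time (Theorem
\ref{thm:gap}). Under the strong exponential time hypothesis these
instances cannot be solved in time $(2-\eps)^sN^{O(1)}$ (Theorem
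\ref{thm:seth}). We also find that deciding $\euler\Delta=0$ is
\CeqP{}-complete. So that problem is not in \coNP{} unless the
polynomial hierarchy collapses, which answers a question left open in
\cite{RS}.

In Section \ref{sec:alg} we give a matching algorithm. It runs in time
$(2+\eps)^sN^{O(1)}$ and applies to all simplicial complexes, where
only the faces whose links are not Cohen-Macaulay count as singular
(Theorem \ref{thm:alg}). Its analysis rests on a bound for the
regularity of a multigraded module that is logarithmic in the number
of generators. Finally, Section \ref{sec:threshold} combines the two
results to say for which growth rates of $s$ the problem is polynomial
and for which it is \sP{}-hard.

\section{The Complexity of Euler Characteristic of Pseudomanifolds}
\label{sec:complexity}

We first recall the class \GapP{} and define the pseudomanifolds that
we work with. We then prove the completeness theorem and derive from
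its proof the lower bounds and the results on decision problems.

Besides the theorem of \cite{RS}, it is known that Euler
characteristic is \sP{}-hard for clique complexes given by their
graphs \cite{SL} and that homology is \NP{}-hard for complexes given
by their facets \cite{AS}. See \cite{Russold} for a recent account of
this line of work. We know of no earlier hardness result for Euler
characteristic of pseudomanifolds.

\subsection{The Class \GapP{} and Pseudomanifolds}

The class \GapP{} of Fenner, Fortnow and Kurtz \cite{FFK} consists of
the differences of two functions in \sP{}. It contains $\tilde\chi$,
which is the number of faces of odd size minus the number of faces of
even size.

The \emph{link} of a face $\sigma$ is
$\lk\sigma\defeq\set{\tau\setminus\sigma\mid\sigma\subseteq\tau\in\Delta}$.
A complex is \emph{pure} if all facets have $d$ vertices. A pure
complex is a \emph{closed normal pseudomanifold} if each face with
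$d-1$ vertices lies in exactly two facets and each smaller face,
including $\emptyset$, has a connected link. It is \emph{orientable}
if its facets can be oriented so that their sum is an integral cycle.

\begin{definition}
$\PM s$ is the class of closed orientable normal pseudomanifolds in
which the link of every face with more than $s$ vertices is a
piecewise linear (PL) sphere.
\end{definition}

So a member of $\PM s$ is a PL manifold outside a subcomplex of
dimension less than $s$. We use the standard facts that links in a PL
sphere and connected sums of PL spheres are PL spheres \cite{RoSa}.

\subsection{Euler Characteristic of Pseudomanifolds is \GapP{}-complete}

Theorem \ref{thm:gap} is the main result of this section. The
reduction is parsimonious, meaning that the output needs no further
processing.

\begin{theorem}
\label{thm:gap}
Let $f\in\GapP$ and $\theta>0$. There is a polynomial time algorithm
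that maps each string $x$ to an integer $s$ and a complex
$\Delta\in\PM s$ such that $s\leq d^\theta$ and $\euler\Delta=f(x)$.
\end{theorem}
\begin{proof}
Write $f=f_1-f_2$ with $f_1,f_2\in\sP$. By the parsimonious form of
the Cook-Levin theorem, $f_i(x)$ is the number of satisfying
assignments of a 3-\SAT{} formula that can be computed in polynomial
time. Lemma \ref{lem:sat} then yields complexes $K_i$ with
$\euler{K_i}=f_i(x)$. Let $K$ be the result of gluing $K_1$ to the
suspension of $K_2$ at one vertex. Suspension negates $\tilde\chi$ and
gluing at a vertex adds the values, so $\euler K=f(x)$.

Let $s$ be the number of vertices of $K$. Apply Lemma
\ref{lem:thicken} with $d$ the least odd integer that is at least
$(s+3)^{\lceil1/\theta\rceil}$.
\end{proof}

For Theorem \ref{thm:gap} the reduction of \cite{RS} could replace
Lemma \ref{lem:sat}, but we will need the smaller number of vertices
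in Section \ref{sec:seth}. The proof combines the block encoding of
Cygan et al.\ \cite{Cygan} with cancellation by auxiliary vertices as
in \cite{RS}.

\begin{lemma}
\label{lem:sat}
Fix an integer $w$ and $\lambda>0$. Given a \SAT{} formula with $\nu$
variables and at most $w$ literals per clause, we can construct in
polynomial time a complex $K\notin\set{\emptyset,\set\emptyset}$ with
at most $(1+\lambda)\nu+O(1)$ vertices such that $\euler K$ is the
number of satisfying assignments.
\end{lemma}
\begin{proof}
Since $\binom b{b/2}\geq2^b/(b+1)$, we can fix positive integers $p$
and $b$ such that $4$ divides $b$, $\binom b{b/2}\geq2^p$ and
$b+1\leq(1+\lambda)p$. Divide the variables into blocks of at most $p$
variables. Allowing empty blocks, we can arrange that the number of
blocks is even, positive and at most $\nu/p+2$. For block $j$
introduce a set $B_j$ of $b$ vertices and one more vertex $z_j$. Encode
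the assignments to block $j$ by distinct subsets of $B_j$ of size
$b/2$, called \emph{codewords}. Let $U$ be the set of all the
vertices, and observe that $\card U$ is even.

The following sets are \emph{forbidden}:
\begin{enumerate}
\item a subset of $B_j$ of size at least $b/2$ that is not a codeword,
\item a codeword of block $j$ together with $z_j$,
\item for each clause, a union of codewords, one for each block that
  the clause involves, that encodes an assignment violating the clause.
\end{enumerate}
There are $O(1)$ forbidden sets per block and per clause.

Let $\Gamma$ be the family of subsets of $U$ that contain no forbidden
set. Suppose that $\tau\in\Gamma$ has fewer than $b/2$ elements in
some $B_j$, and take the first such $j$. Adding or removing $z_j$ then
gives another member of $\Gamma$, so these sets cancel in pairs in
$\sum_{\tau\in\Gamma}(-1)^{\card\tau}$. The other members of $\Gamma$
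are exactly the unions of codewords that encode satisfying
assignments, and they have even size. So the sum is the number of
satisfying assignments.

Let $K$ be generated by the complements of the forbidden sets. These
complements are non-empty because no forbidden set contains two of the
$z_j$. The faces of $K$ are the complements of the sets outside
$\Gamma$, so
\[
\euler K=-\sum_{\tau\notin\Gamma}(-1)^{\card\tau}
=\sum_{\tau\in\Gamma}(-1)^{\card\tau}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:thicken}
Let $K\notin\set{\emptyset,\set\emptyset}$ be a complex whose facets
have at most $s$ vertices, and let $d\geq s+3$ be odd. In time
polynomial in $d$ and the size of $K$, we can construct
$\Delta\in\PM s$ of dimension $d-1$ such that $\euler\Delta=\euler K$.
\end{lemma}
\begin{proof}
The plan is to place each facet of $K$ in a sphere of its own and to
connect every two of these spheres by a tube.

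\proofPart{The building block} We use a standard family of stacked
spheres. Let $\rho$ be a set of at most $d-3$ vertices and let
$q\defeq d-\card\rho$. Let $w=(w_1,\ldots,w_l)$ be a list of more than
$q$ distinct vertices outside $\rho$. Call the sets
$\rho\cup\set{w_j,\ldots,w_{j+q}}$ \emph{windows}. Each window after
the first has one new vertex and is attached to the earlier ones along
one boundary facet. So the windows generate a PL $d$-ball. Its
boundary $S(\rho,w)$ is a PL $(d-1)$-sphere, whose facets are the sets
of size $d$ that lie in exactly one window.

\proofPart{Hubs and tubes} Let $\sigma_1,\ldots,\sigma_m$ be the
facets of $K$ and let $\sigma_0\defeq\sigma_1$. Let $G$ be the
complete graph on $\set{0,\ldots,m}$, possibly with the edge
$\set{0,1}$ doubled. We decide on the doubling at the end of the proof.

For each node $i$ of $G$ define the \emph{hub}
$X_i\defeq S(\sigma_i,w)$, where $w$ consists of new vertices, with one
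run of $d-\card{\sigma_i}+1$ consecutive entries for each edge $e$ at
$i$. Remove the second vertex from the run for $e$ and add $\sigma_i$.
The resulting set $F_{e,i}$ lies in exactly one window, so it is a
facet of $X_i$. We call it a \emph{port}. Distinct ports have no new
vertex in common.

For each edge $e$ with ends $i$ and $j$, let
$\rho\defeq F_{e,i}\cap F_{e,j}=\sigma_i\cap\sigma_j$ and
$q\defeq d-\card\rho$. Define the \emph{tube} $T_e\defeq S(\rho,w)$,
where $w$ lists the $q$ vertices of $F_{e,i}\setminus\rho$, then $q$
new \emph{middle} vertices and then the $q$ vertices of
$F_{e,j}\setminus\rho$. Both ports are facets of $T_e$. No window
meets both the first and the last third of $w$, so
\begin{equation}
\label{eqn:tube}
\text{a face of $T_e$ without middle vertices is contained in
  $F_{e,i}$ or in $F_{e,j}$.}
\end{equation}

Let $\Delta_0$ be the union of all hubs and tubes with the ports
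deleted. The proper subsets of the ports remain. Two ports share at
most $d-3$ vertices, so each proper subset of a port lies in a facet
of its hub that is not a port. Hence $\Delta_0$ is pure. By
\eqref{eqn:tube}, the faces of $\Delta_0$ without new vertices are
exactly the faces of $K$.

\proofPart{Faces outside $K$ have PL spheres as links} Let
$\tau\in\Delta_0\setminus K$. If $\tau$ has a middle vertex, then it
lies in one tube, in no hub and in no port, so its link is its link in
that tube. Otherwise \eqref{eqn:tube} shows that $\tau$ lies in a hub
$X_i$, and then it contains a new vertex of $X_i$. So $\tau$ lies in
no other hub, and it lies in a tube $T_e$ only if
$\tau\subseteq F_{e,i}$. This holds for at most one $e$. If it holds
for none, then the link of $\tau$ is its link in $X_i$. If it holds
for $e$, then by \eqref{eqn:tube} the links of $\tau$ in $X_i$ and in
$T_e$ meet exactly in the simplex on $F_{e,i}\setminus\tau$. The link
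in $\Delta_0$ is then their connected sum.

This covers all faces with more than $s$ vertices. In particular, each
face with $d-1$ vertices lies in exactly two facets.

\proofPart{Faces of $K$ have connected links} Let $\tau\in K$, so that
$\card\tau\leq d-3$. Deleting the ports does not change the vertices
and edges of the link of $\tau$. So the graph of the link is the union
of the connected graphs of the links of $\tau$ in the hubs and tubes
that contain it. If $\tau\in T_e$, then $\tau\subseteq\sigma_i$ for an
end $i$ of $e$. For each such end the links in $T_e$ and $X_i$ share
the vertices $F_{e,i}\setminus\tau$. Any two hubs that contain $\tau$
are joined by a tube, which also contains $\tau$. So the union is
connected.

\proofPart{Orientability} Orient each hub. Orient each tube so that
its first port gets the orientation opposite to the one it has in its
hub. If this fails for the second port, then interchange the last two
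entries of the list that defines the tube. That reverses the
orientation of the second port and not of the first. Now the ports
cancel in the sum of the fundamental cycles of all hubs and tubes. We
conclude that $\Delta_0\in\PM s$.

\proofPart{The Euler characteristic} As $d-1$ is even, hubs and tubes
have $\chi=2$. Start from $K$. A hub is attached along a non-empty
simplex, so it adds $1$ to $\chi$. A tube is attached along the union
of two simplices, which has $\chi=1$ if
$\sigma_i\cap\sigma_j\neq\emptyset$ and $\chi=2$ otherwise. Deleting
its two ports subtracts $2$. So the tube contributes $-1$ in the first
case and $-2$ in the second. This lets us compute
$D\defeq\chi(\Delta_0)-\chi(K)$, and it shows that $\card D=O(m^2)$ and
$D\leq m+1-\binom{m+1}2\leq1$. Doubling the edge $\set{0,1}$ lowers
$D$ by $1$, so we can make $D$ even and non-positive.

We have $d\geq5$. The staircase triangulation of the product of the
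boundaries of a $3$-simplex and a $(d-2)$-simplex is an orientable PL
manifold $S^2\times S^{d-3}$ with $O(d^3)$ facets and $\chi=4$. A
connected sum with it along a facet raises $\chi$ by $2$. It preserves
connectedness and orientability, and it changes the links of existing
non-empty faces only by connected sums with PL spheres. So it
preserves membership in $\PM s$. We get $\Delta$ from $\Delta_0$ by
doing this $-D/2$ times.
\end{proof}

\subsection{Exponential Lower Bounds}
\label{sec:seth}

The \emph{exponential time hypothesis} (ETH) states that for some
$c>0$, 3-\SAT{} on $\nu$ variables cannot be solved in time
$O(2^{c\nu})$. The \emph{strong exponential time hypothesis} (SETH)
states that for each $0<\eps<1$ there is a $w$ such that $w$-\SAT{}
cannot be solved in time $O((2-\eps)^\nu)$ \cite{IP}.

\begin{theorem}
\label{thm:seth}
Assume SETH and let $0<\eps<1$ and $\theta>0$. No algorithm computes
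$\euler\Delta$ in time
\begin{enumerate}
\item $(2-\eps)^sN^{O(1)}$ given $s$ and $\Delta\in\PM s$ with
  $s\leq d^\theta$, or
\item $(2-\eps)^dN^{O(1)}$ for closed orientable normal
  pseudomanifolds, or
\item $(2-\eps)^nN^{O(1)}$ for all complexes, or
\item $(2-\eps)^mN^{O(1)}$ for all complexes.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\lambda>0$ such that $(2-\eps)^{1+\lambda}<2$. Given a
$w$-\SAT{} formula without repeated clauses, let $K$ be the complex
from Lemma \ref{lem:sat} and let $s$ be its number of vertices. For
(1) apply Lemma \ref{lem:thicken} with $d$ as in the proof of Theorem
\ref{thm:gap}. For (2) apply it with $d\in\set{s+3,s+4}$. For (3) use
$K$. For (4) use the nerve of the facets of $K$. It is homotopy
equivalent to $K$, and it is generated by one face for each vertex of
$K$, namely the set of facets containing that vertex.

In each case the exponent is at most $(1+\lambda)\nu+O(1)$ and $N$ is
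polynomial in $\nu$. So the algorithm would solve $w$-\SAT{} in time
$(2-\eps)^{(1+\lambda)\nu}\nu^{O(1)}$ for every fixed $w$.
\end{proof}

The algorithms of \cite{RS} take time $2^{\min(n,m)}N^{O(1)}$, and it
is suggested there that the base could be lowered. Parts (3) and (4)
rule this out under SETH. These two parts are essentially known. The
non-faces of $\Delta$ are the hitting sets of the complements of the
facets, and Cygan et al.\ \cite{Cygan} prove the corresponding bound
for the parity of the number of hitting sets under the randomized form
of SETH.

\subsection{Decision Problems}

Let \Ezero{} and \Egtzero{} be the problems of deciding
$\euler\Delta=0$ and $\euler\Delta>0$. In \cite{RS} it is shown that
\Ezero{} is \coNP{}-hard, and it is left open whether \Ezero{} is in
\coNP{}. The classes \CeqP{} and \PP{} consist of the languages
$\set{x\mid f(x)=0}$ and $\set{x\mid f(x)>0}$ respectively, for
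$f\in\GapP$ \cite{FFK}. For unrestricted complexes the next result is
only a short step from the reduction in \cite{RS}.

\begin{corollary}
Under polynomial time many-one reductions, \Ezero{} is
\CeqP{}-complete and \Egtzero{} is \PP{}-complete. For each $\theta>0$
both remain hard for $\Delta\in\PM s$ with $s\leq d^\theta$. If
\Ezero{} is in \coNP{}, then the polynomial hierarchy collapses to its
second level.
\end{corollary}
\begin{proof}
Membership holds since $\tilde\chi\in\GapP$, and hardness is immediate
from Theorem \ref{thm:gap}. Suppose that $\Ezero\in\coNP$, so that
$\CeqP\subseteq\coNP$. By Toda's theorem \cite{Toda}, each language in
the polynomial hierarchy can be decided in polynomial time with an
oracle for some $g\in\sP$. A nondeterministic machine can guess the
oracle answers, and checking a guess $g(y)=k$ is a problem in \CeqP{}.
So the language is in $\NP^{\NP}$.
\end{proof}

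\section{An Algebraic Algorithm for Complexes with Small Singular Set}
\label{sec:alg}

In this section we match the lower bound in Theorem \ref{thm:seth}(1).
Fix a field $\kappa$ that is $\mathbb Q$ or $\mathbb F_p$. A complex
is \emph{Cohen-Macaulay} if $\tilde H_i(\lk\sigma;\kappa)=0$ for all
faces $\sigma$ and all $i<\dim\lk\sigma$. Such a complex is pure
\cite{MS}.

\begin{definition}
Let $s\geq0$. A complex is \emph{$s$-tame} if the link of every face
with more than $s$ vertices is Cohen-Macaulay.
\end{definition}

The members of $\PM s$ are $s$-tame and every complex is $d$-tame.
Every triangulation of a compact topological manifold, with or without
boundary, is $0$-tame.

\begin{theorem}
\label{thm:alg}
For each $\eps>0$ there is a deterministic algorithm that, given $s$
and an $s$-tame complex $\Delta$, computes $\euler\Delta$ in time
$(2+\eps)^sN^{O(1)}$.
\end{theorem}

The exponent of $N$ depends on $\eps$ but not on $s$ or $d$. Tameness
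is a promise that the algorithm does not check.

The closest earlier result that we know of concerns pure $0$-tame
complexes, which are called Buchsbaum complexes. Summing the lower
bounds for their $h$-numbers due to Novik and Swartz \cite{NS} gives
$\sum_i\binom{d-1}i\dim\tilde H_i(\Delta;\kappa)\leq m$. So they have
homology only in dimensions where they have few faces, and the case
$s=0$ of Theorem \ref{thm:alg} can be deduced from this. For larger
$s$ we split $\euler\Delta$ into a sum over a short list of small
faces and a contribution from a module $Q$. We then show that $Q$ has
small regularity. The proof is completed in Section \ref{sec:time}.

\subsection{Background and Notation}

Let $V$ be the vertex set and let $S\defeq\kappa[x_v\mid v\in V]$. We
identify $\alpha\subseteq V$ with its 0-1 vector and write
$\comple\alpha\defeq V\setminus\alpha$. A finitely generated
$\N^V$-graded $S$-module is \emph{square free} if multiplication by
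$x_v$ is bijective on each graded piece whose degree has a positive
$v$-coordinate. We recall some standard facts \cite{Yan,MS}.

A square free module $M$ amounts to a family of finite dimensional
vector spaces $M_\alpha$, $\alpha\subseteq V$, with commuting maps
$x_v\colon M_\alpha\to M_{\alpha\cup\set v}$ for $v\notin\alpha$. The
free modules $S(-\alpha)$ are square free, and so are kernels and
cokernels of degree preserving maps between square free modules. The
minimal free resolution $R$ of $M$ has the form
$R_i=\bigoplus_{\alpha\subseteq V}S(-\alpha)^{\beta_{i,\alpha}}$. The
basis elements with degree contained in $\alpha$ span a subcomplex
$R^{\subseteq\alpha}$, which is again a minimal free resolution. If
$M$ is a monomial ideal, then $R^{\subseteq\alpha}$ resolves the ideal
generated by the minimal generators that divide $x^\alpha$.

Order $V$ and let $\sgn(v,\alpha)$ be $-1$ raised to the number of
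elements of $\alpha$ that are less than $v$. The \emph{Betti number}
$\beta_{i,\alpha}(M)$ is the dimension of the $i$th homology of the
\emph{Koszul complex}
\begin{equation}
\label{eqn:koszul}
C_i(M,\alpha)\defeq
\bigoplus_{\gamma\subseteq\alpha,\ \card{\alpha\setminus\gamma}=i}M_\gamma,
\end{equation}
whose differential on $M_\gamma$ is
$\sum_{v\in\alpha\setminus\gamma}\sgn(v,\alpha\setminus\gamma)x_v$.
Taking $\alpha=V$ we get that
\begin{equation}
\label{eqn:coef}
c(M)\defeq\sum_{\sigma\subseteq V}(-1)^{\card\sigma}\dim M_{\comple\sigma}
=\sum_i(-1)^i\beta_{i,V}(M).
\end{equation}

Suppose that $M$ is generated in total degree $n-d$. The \emph{level}
of $\alpha$, and of $\beta_{i,\alpha}$, is
$a\defeq d-\card{\comple\alpha}\leq d$. The \emph{row} of
$\beta_{i,\alpha}$ is $a-i$. Generators have level $0$ and all
non-zero Betti numbers are in rows $\geq0$.

\begin{definition}
A square free module has \emph{type $(d,s,\mu)$} if it is generated by
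at most $\mu$ elements of total degree $n-d$ and its non-zero Betti
numbers of level less than $d-s$ are all in row $0$.
\end{definition}

Until Section \ref{sec:time} we let $\Delta\neq\emptyset$ be pure and
$s$-tame. As in \cite{RS} we use the ideal
$I\defeq\langle x^{\comple\sigma}\mid\sigma\in\Delta\rangle$, which
has $m$ generators of degree $n-d$. The complex $C(I,\comple\sigma)$
is zero for $\sigma\notin\Delta$. Otherwise it is the reduced chain
complex of $\lk\sigma$, so
$\beta_{i,\comple\sigma}(I)=\dim\tilde H_{i-1}(\lk\sigma;\kappa)$. If
$\comple\sigma$ has level $a$ then $\lk\sigma$ has dimension $a-1$.
Hence $I$ has type $(d,s,m)$.

From now on $R$ is the minimal free resolution of $I$. Its
\emph{linear strand} $L$ is the subcomplex spanned by the basis
elements in row $0$. It has the following explicit description
\cite[Chapter 7]{Eis}. For $\alpha=\comple\sigma$ of level $q\geq0$,
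the space $C_q(I,\alpha)$ has the basis
$x^{\comple F}\otimes\bigwedge_{v\in F\setminus\sigma}e_v$, where $F$
runs over the facets that contain $\sigma$. Let $Z_\alpha$ be the
space of cycles in $C_q(I,\alpha)$. Contraction with the dual vector
of $e_v$ gives anticommuting maps
$\iota_v\colon Z_\alpha\to Z_{\alpha\setminus\set v}$ for
$v\in\alpha$. Then
\begin{equation}
\label{eqn:strand}
L_q\cong\bigoplus_{\alpha\text{ of level }q}S(-\alpha)\otimes_\kappa Z_\alpha
\quad\text{with differential}\quad\sum_vx_v\otimes\iota_v.
\end{equation}
In particular $L_q$ has rank at most $m\binom dq$, and $L$ is zero in
degree $\comple\sigma$ if $\sigma\notin\Delta$.

\subsection{Splitting off the Singularities...}

Let $0\leq h<d$ and define
\[
Q\defeq\coker(L_{h+1}\to L_h),\quad\quad
b(\sigma)\defeq\sum_{q=0}^h(-1)^q\dim H_q(L)_{\comple\sigma}.
\]
Let $\Sigma$ be the subcomplex of $\Delta$ generated by those sets
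$\tau\cap F$ that have at most $s$ elements, where $F$ is a facet and
$\tau$ is a face with at least $d-h$ vertices.

\begin{theorem}
\label{thm:split}
With this notation,
\[
\euler\Delta=(-1)^{h+1}c(Q)+
\sum_{\sigma\in\Sigma}(-1)^{\card\sigma}\bigl(b(\sigma)-1\bigr).
\]
\end{theorem}
\begin{proof}
The complex $0\to Q\to L_{h-1}\to\cdots\to L_0\to0$ has the homology
modules $H_h(L),\ldots,H_0(L)$. We have $c(S(-\alpha))=0$ for
$\alpha\neq V$, so $c(L_q)=0$ for $q<d$. As $b$ vanishes outside
$\Delta$, it follows that
$\sum_{\sigma\in\Delta}(-1)^{\card\sigma}b(\sigma)=(-1)^hc(Q)$. This
gives the stated formula with $\Delta$ in place of $\Sigma$. It
remains to show that a face $\sigma$ with $b(\sigma)\neq1$ lies in
$\Sigma$.

Suppose that all basis elements of $R_0,\ldots,R_{h+1}$ with degree
contained in $\comple\sigma$ are in row $0$. Then
$H_q(L)_{\comple\sigma}=H_q(R)_{\comple\sigma}$ for $q\leq h$, so
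$b(\sigma)=\dim I_{\comple\sigma}=1$. So if $b(\sigma)\neq1$, there is
a non-zero $\beta_{i,\gamma}(I)$ outside row $0$ with
$\gamma\subseteq\comple\sigma$ and $1\leq i\leq h+1$. Choose one with
$i$ minimal. The type of $I$ gives $\card{\comple\gamma}\leq s$. By
Lemma \ref{lem:lcm} we can write $\gamma=\gamma'\cup\comple F$ where
$F$ is a facet and $\beta_{i-1,\gamma'}(I)\neq0$. This Betti number is
in row $0$ by minimality of $i$, so $\tau\defeq\comple{\gamma'}$ is a
face with $d-i+1\geq d-h$ vertices. Now
$\sigma\subseteq\comple\gamma=\tau\cap F$.
\end{proof}

The next lemma is the multigraded content of an argument of Herzog and
Srinivasan \cite{HS}.

\begin{lemma}
\label{lem:lcm}
If $\beta_{i,\gamma}(I)\neq0$ and $i\geq1$, then
$\gamma=\gamma'\cup\comple F$ for a facet $F$ and a set $\gamma'$ with
$\beta_{i-1,\gamma'}(I)\neq0$.
\end{lemma}
\begin{proof}
Let $J\neq0$ be the ideal resolved by $R^{\subseteq\gamma}$ and let
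$u=x^{\comple F}$ be a minimal generator of $J$, so that
$\comple F\subseteq\gamma$. Appending $S$ to $R^{\subseteq\gamma}$
gives a resolution of $S/J$. As $u$ annihilates $S/J$, multiplication
by $u$ on this resolution equals $\partial\psi+\psi\partial$ for some
$S$-linear homotopy $\psi$.

Let $f$ be a basis element of $R_i$ of degree $\gamma$. No basis
element of $R^{\subseteq\gamma}$ has larger degree, so by minimality
$f$ has coefficient zero in every boundary. Comparing coefficients of
$f$ in $uf=\partial\psi f+\psi\partial f$, we see that $u$ is in the
ideal generated by the coefficients of $\partial f$. These are scalar
multiples of monomials $x^{\gamma\setminus\gamma'}$ with
$\gamma'\subseteq\gamma$ and $\beta_{i-1,\gamma'}(I)\neq0$. One of
these monomials divides $u$, and then $\gamma=\gamma'\cup\comple F$.
\end{proof}

\subsection{... and Bounding the Regularity}

We will choose $h$ such that the Betti numbers of $Q$ occupy only a
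few rows. Then $c(Q)$ can be found from a small part of the Koszul
complex. The tool is Theorem \ref{thm:rows}, which we apply to two
different modules.

Fix a rational number $0<\delta<1/2$ and then a rational number
$\eta>0$ such that
\begin{equation}
\label{eqn:eta}
\bigl(1+\delta^{-3}\log(32/\delta)\bigr)\eta<\delta/64.
\end{equation}
Call a triple $(d,s,\mu)$ of non-negative integers \emph{admissible}
if $t\defeq d-s\geq\delta d$ and $2\leq\mu\leq2^{\eta d}$. In that
case let $h(d,s,\mu)$ be the largest integer $h$ such that
\begin{equation}
\label{eqn:h}
0\leq h\leq\delta^{-3}\log\mu\quad\text{and}\quad
\binom{t-1}h\leq\mu\binom{s+h}h.
\end{equation}
Inequality \eqref{eqn:eta} implies that $t>64$ and $h\leq t/64$. We
write $B(d,h)\defeq\sum_{j\leq h}\binom dj$.

\begin{theorem}
\label{thm:rows}
Let $(d,s,\mu)$ be admissible, let $h\defeq h(d,s,\mu)$ and let $M$
have type $(d,s,\mu)$.
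\begin{enumerate}
\item\label{rows:gap} $M$ has no non-zero Betti number in a row $k$
  with $h<k\leq t/16$.
\item\label{rows:all} If all non-zero $\beta_{i,\alpha}(M)$ with
  $i<t/32$ are in row $0$, then $M$ has no non-zero Betti number in
  any row $k>h$.
\item\label{rows:size} For each $\lambda>0$ there is a constant $C$,
  depending only on $\delta$ and $\lambda$, such that
  $B(d,h)\leq\mu^C2^{\lambda s}$.
\end{enumerate}
\end{theorem}
\begin{proof}
To a non-zero Betti number of level $a$ in row $k\geq1$, Lemma
\ref{lem:pure} associates a sequence $0=a_0<\cdots<a_i=a$ with gaps
$g_1<\cdots<g_k$. Let $a_j$ be the first term that exceeds $g_l$. It
is the level of a non-zero Betti number in row $k_l\defeq a_j-j$, and
$k_l$ is the number of gaps below $a_j$. Exactly $j$ terms and $l-1$
gaps precede $g_l$. Therefore
\begin{equation}
\label{eqn:gaps}
l\leq k_l\leq k,\quad\quad
g_l=j+l-1=a_j-(k_l-l+1),\quad\quad a_j\geq t,
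\end{equation}
where the last inequality holds because $k_l>0$ and $M$ has type
$(d,s,\mu)$.

\proofPart{\eqref{rows:gap}} Consider the non-zero Betti numbers in
the rows $1\leq k\leq t/16$, assuming that there are any. We show that
for each of them $k$ satisfies both conditions in \eqref{eqn:h}. By
\eqref{eqn:gaps} we have $g_l\geq t-(k-l+1)$ and so
$a-g_l\leq s+(k-l+1)$. Lemma \ref{lem:pure} then gives the second
condition,
\[
\mu\geq\prod_{u=1}^k\frac{t-u}{s+u}=\binom{t-1}k\Big/\binom{s+k}k.
\]

For the first condition, choose among these Betti numbers one that
maximizes $k/a^3$. The Betti numbers that appear in \eqref{eqn:gaps}
are among its competitors, so $l/a_j^3\leq k/a^3$. That is,
$a_j\geq ay_l$ for $y_l\defeq(l/k)^{1/3}$. Also
$a_j-g_l\leq k\leq t/16\leq a_j/16$, so $g_l\geq\frac{15}{16}ay_l$.

The geometric mean of the $y_l$ is at least $e^{-1/3}$ because
$k!\geq(k/e)^k$. Their arithmetic mean is at least
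$\int_0^1x^{1/3}dx=3/4$. The inequality of arithmetic and geometric
means then gives $\prod_l(1-\frac{15}{16}y_l)\leq(19/64)^k$. So
\[
\mu\geq\prod_{l=1}^k\frac{\frac{15}{16}y_l}{1-\frac{15}{16}y_l}
\geq\left(\frac{60}{19}e^{-1/3}\right)^k\geq2^k.
\]
If another of these Betti numbers has row $k'$ and level $a'$, then
$k'\leq k(a'/a)^3\leq\delta^{-3}\log\mu$, since $a'\leq d$ and
$a\geq t\geq\delta d$.

\proofPart{\eqref{rows:all}} Suppose that there is a non-zero Betti
number in a row $k>h$, and choose one of minimal level $a$. Then
$k>t/16$ by \eqref{rows:gap} and $i\geq t/32$ by assumption. By
minimality of $a$, the number $p\defeq a_{i-1}-(i-1)$ of gaps below
$a_{i-1}$ is at most $h$. Each of these gaps satisfies
$g_l\geq j\geq t/32$ by \eqref{eqn:gaps} and the assumption, so
$g_l/(a-g_l)\geq\delta/32$. The other gaps are $a-1,\ldots,a-(k-p)$.
Lemma \ref{lem:pure} gives
\[
\mu\geq(\delta/32)^h\binom{a-1}{k-p}.
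\]
Here $k-p\geq t/64$ and $(a-1)-(k-p)\geq i-1\geq t/64$, so the
binomial coefficient is at least $2^{t/64}$. Hence
\[
\delta d/64\leq\log\mu+h\log(32/\delta)
\leq\bigl(1+\delta^{-3}\log(32/\delta)\bigr)\eta d,
\]
which contradicts \eqref{eqn:eta}.

\proofPart{\eqref{rows:size}} As $h\leq t/64$, we have
$B(d,h)\leq2^h\binom dh$ and $\binom dh\leq(2/\delta)^h\binom{t-1}h$.
For $z\defeq2^\lambda-1$ the binomial theorem gives
$\binom{s+h}h\leq(1+z)^{s+h}z^{-h}$. By \eqref{eqn:h} we then get that
\[
B(d,h)\leq\mu\,2^{\lambda s}\left(\frac{4(1+z)}{\delta z}\right)^h,
\]
and the last factor is at most a fixed power of $\mu$ because
$h\leq\delta^{-3}\log\mu$.
\end{proof}

Lemma \ref{lem:pure} uses the following theorem of Boij and
S\"oderberg \cite{BS}, which builds on work of Eisenbud and Schreyer
\cite{ES}. For integers $a_0<\cdots<a_r$, the \emph{pure table} has
the entry $\prod_{l\neq j}\card{a_l-a_j}^{-1}$ in homological degree
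$j$ and degree $a_j$ for $j=0,\ldots,r$, and it is zero elsewhere. The
theorem states that the table of graded Betti numbers of any finitely
generated $\mathbb Z$-graded $S$-module is a linear combination of
pure tables with positive coefficients. The idea of bounding
regularity by comparing the first and last entries of pure tables
appears in the work of McCullough \cite{McC}.

\begin{lemma}
\label{lem:pure}
Let $M$ have type $(d,s,\mu)$ and let $\beta_{i,\alpha}(M)\neq0$ have
level $a$ and row $k\geq1$. Then there are integers
$0=a_0<\cdots<a_i=a$ with the following properties. For each $j$ some
non-zero $\beta_{j,\gamma}(M)$ has level $a_j$. The \emph{gaps}, by
which we mean the elements $g_1<\cdots<g_k$ of
$\set{0,\ldots,a}\setminus\set{a_0,\ldots,a_i}$, satisfy
\[
\prod_{l=1}^k\frac{g_l}{a-g_l}\leq\mu.
\]
\end{lemma}
\begin{proof}
Restrict the minimal free resolution of $M$ to the degrees contained
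in $\alpha$, grade it by level and decompose its table of Betti
numbers into pure tables. All generators have level $0$ and no level
exceeds $a$. So a pure table that contributes to position $(i,a)$
belongs to a sequence $0=a_0<\cdots<a_i=a$, and this sequence has the
first property. Together these pure tables contribute at least $1$ at
$(i,a)$ and at most $\mu$ at $(0,0)$. So for one of them the entry at
$(0,0)$ divided by the entry at $(i,a)$ is at most $\mu$. This
quotient is $\prod_{0<j<i}(a-a_j)/a_j$. It equals the stated product
since $\prod_{0<u<a}(a-u)/u=1$.
\end{proof}

We now return to the module $Q$. The module $W$ in the next proof is
an explicit instance of the duality between linear strands and square
free modules that was developed by Yanagawa \cite{Yan,Yan2}.

\begin{theorem}
\label{thm:Q}
Suppose that $(d,s,2m)$ is admissible, and define $Q$ using
$h\defeq h(d,s,2m)$. Let $\mu'\defeq2mB(d,h)$ and suppose that
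$(d-h,s,\mu')$ is admissible too. Then $Q$ has type $(d-h,s,\mu')$,
and it has no non-zero Betti number in a row greater than
$h'\defeq h(d-h,s,\mu')$.
\end{theorem}
\begin{proof}
Let $t\defeq d-s$. If $\card{\comple\alpha}>s$ then
$L^{\subseteq\alpha}=R^{\subseteq\alpha}$ by the type of $I$. So
\begin{equation}
\label{eqn:exact}
L^{\subseteq\alpha}\text{ is exact in positive homological degrees
  whenever }\card{\comple\alpha}>s.
\end{equation}

\proofPart{$H_q(L)=0$ for $h<q\leq t/16$} Let $W_\gamma$ be the dual
vector space of $Z_\gamma$, with $W_\gamma=0$ if $\gamma$ has negative
level. For $v\notin\gamma$ let
$x_v\colon W_\gamma\to W_{\gamma\cup\set v}$ be $\sgn(v,\gamma)$ times
the transpose of $\iota_v$. These maps commute since the $\iota_v$
anticommute, so they define a square free module $W$.

Let $\alpha$ have level $a$. By \eqref{eqn:koszul} and
\eqref{eqn:strand}, $C_{a-q}(W,\alpha)$ is the dual of $(L_q)_\alpha$.
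The Koszul differential consists of the transposes of the $\iota_v$
with the signs
$\sgn(v,\alpha\setminus\gamma)\sgn(v,\gamma)=\sgn(v,\alpha)$. These
signs disappear when we rescale each $W_\gamma$ by
$\prod_{v\in\gamma}\sgn(v,\alpha)$. Therefore
\begin{equation}
\label{eqn:dual}
\beta_{a-q,\alpha}(W)=\dim H_q(L)_\alpha.
\end{equation}
For $a>0$ the space $H_a(L)_\alpha$ consists of the elements of
$Z_\alpha$ that all contractions map to zero, so it vanishes. Hence
$W$ is generated in level $0$, where it has dimension $m$. By
\eqref{eqn:exact} and \eqref{eqn:dual} it has type $(d,s,2m)$. The
Betti number in \eqref{eqn:dual} is in row $q$, so Theorem
\ref{thm:rows}\eqref{rows:gap} shows that $H_q(L)_\alpha=0$ for
$h<q\leq t/16$ and all $\alpha\subseteq V$. The claim follows as
$H_q(L)$ is square free.

\proofPart{$Q$ has type $(d-h,s,\mu')$} The module $Q$ is generated by
at most $m\binom dh\leq\mu'$ elements of degree $n-(d-h)$. Let
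$\card{\comple\alpha}>s$. By \eqref{eqn:exact}, the terms of
$L^{\subseteq\alpha}$ in homological degrees $\geq h$ form a linear
resolution of a module that agrees with $Q$ in all degrees contained
in $\alpha$. By \eqref{eqn:koszul} the two modules have the same Betti
numbers in degree $\alpha$, so the non-zero ones are in row $0$.

\proofPart{The rows of $Q$} Let $r\defeq\lfloor t/16\rfloor$. By the
first part of the proof, the sequence
\[
L_{r+1}\to L_r\to\cdots\to L_h\to Q\to0
\]
is exact. So the non-zero $\beta_{i,\alpha}(Q)$ with $i\leq r-h$ are
in row $0$. Since $t>64$ we have
\[
r-h\geq t/16-1-t/64\geq t/32\geq(d-h-s)/32.
\]
So Theorem \ref{thm:rows}\eqref{rows:all} applies to $Q$.
\end{proof}

\subsection{The Algorithm and its Complexity}
\label{sec:time}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Choose $\delta$ such that $2^{1/(1-2\delta)}\leq2+\eps$ and choose
$\eta$ as in \eqref{eqn:eta}. We can assume that
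$\Delta\neq\emptyset$.

\proofPart{Reduction to pure complexes} Let $\Delta_j$ be generated by
the facets with $j$ vertices. A face with more than $s$ vertices has a
pure link. So it lies in only one $\Delta_j$, and it has the same link
there as in $\Delta$. Hence each $\Delta_j$ is $s$-tame, and two
facets of different sizes share at most $s$ vertices. We can therefore
list the at most $m^22^s$ faces that lie in more than one $\Delta_j$
and correct for their repeated occurrence in $\sum_j\euler{\Delta_j}$.
So we can assume that $\Delta$ is pure.

\proofPart{Base cases} Listing the subsets of all facets computes
$\euler\Delta$ in time $2^dN^{O(1)}$. We do this in the following
cases, which we test in order.
\begin{enumerate}
\item $d-s<2\delta d$. Then $2^d\leq2^{s/(1-2\delta)}\leq(2+\eps)^s$.
\item $2m>2^{\eta d}$. Then $2^d\leq(2m)^{1/\eta}$.
\item $2mB>2^{\eta(d-h)}$, where $h\defeq h(d,s,2m)$ and
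  $B\defeq B(d,h)$. Then $2^d\leq(2mB)^{2/\eta}$.
\end{enumerate}
The number $h$ is defined because $(d,s,2m)$ is admissible when the
first two cases do not apply.

\proofPart{The main case} If no base case applies then $(d-h,s,2mB)$
is admissible too, since $d-h-s\geq(d-s)/2\geq\delta d$. Let $h'$ be
as in Theorem \ref{thm:Q} and let $B'\defeq B(d-h,h')$. We evaluate
the formula in Theorem \ref{thm:split}.

First compute $L_0,\ldots,L_{h+1}$ and the maps between them from
\eqref{eqn:strand}. The number of faces involved and the sum of the
ranks are both at most $(d+1)mB$. Each value $b(\sigma)$ is then
obtained from the ranks of submatrices of these maps. The complex
$\Sigma$ is generated by at most $m^2B$ sets of size at most $s$, so
we can list its at most $m^2B2^s$ faces and remove duplicates by
sorting.

By Theorem \ref{thm:Q} and Equation \eqref{eqn:coef},
\[
c(Q)=\sum_{k=0}^{h'}(-1)^{d-h-k}\beta_{d-h-k,V}(Q).
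\]
By \eqref{eqn:koszul} these Betti numbers depend only on the spaces
$Q_{\comple\sigma}$ with $\card\sigma\geq d-h-h'-1$ and the maps
between them. Such a space is zero unless $\sigma\in\Delta$. The faces
in question arise from a facet by removing at most $h$ vertices, then
at most $h'$ of the remaining $d-h$ vertices and then at most one
more. So there are at most $(d+1)mBB'$ of them.

All of this takes a bounded number of successive rounds of Gaussian
elimination on matrices of size $(NBB')^{O(1)}$, starting from
matrices with entries $0$ and $\pm1$. So also for $\kappa=\mathbb Q$
the entries have bit size polynomial in $NBB'$.

\proofPart{Running time} Put $B'\defeq1$ in the third base case. In
that case and in the main case the time is $O(2^s(NBB')^{C_0})$, where
$C_0$ depends only on $\eps$. For any $\lambda,\lambda'>0$, Theorem
\ref{thm:rows}\eqref{rows:size} gives
\[
B'\leq(2mB)^{C'}2^{\lambda's},\quad\quad B\leq(2m)^C2^{\lambda s},
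\]
where $C'$ does not depend on $\lambda$. Hence
$BB'\leq(2m)^{O(1)}2^{(\lambda'+(1+C')\lambda)s}$. Choose first
$\lambda'$ and then $\lambda$ so small that
$2^{1+C_0(\lambda'+(1+C')\lambda)}\leq2+\eps$. The time is then
$(2+\eps)^sN^{O(1)}$.
\end{proof}

\section{From Manifolds to Hard Instances}
\label{sec:threshold}

Theorem \ref{thm:seth} and Theorem \ref{thm:alg} show that under SETH
the optimal base of the exponential in $s$ is $2$, both for $\PM s$
and for all $s$-tame complexes. We do not know if the $\eps$ in
Theorem \ref{thm:alg} can be removed. We end with the consequences for
polynomial time computation. The first is the case $s=0$ of Theorem
\ref{thm:alg}.

\begin{corollary}
The Euler characteristic of a triangulated compact manifold can be
computed from its facets in polynomial time, with an exponent that
does not depend on the dimension.
\end{corollary}

The second shows that under ETH the bound $d^\theta$ in Theorem
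\ref{thm:gap} cannot be replaced by $d^{o(1)}$.

\begin{corollary}
Let $g\colon\N\to\N$. Restrict the Euler characteristic problem to the
complexes in $\PM{g(d)}$, or to the $g(d)$-tame complexes. In both
cases the problem is
\begin{enumerate}
\item solvable in polynomial time if $g(d)=O(\log d)$,
\item not solvable in polynomial time if $g(d)/\log d\to\infty$,
  assuming ETH,
\item not \NP{}-hard under polynomial time Turing reductions if
  $g(d)\leq d^{o(1)}$, assuming ETH,
\item \GapP{}-hard under parsimonious reductions if
  $g(d)\geq d^\theta$ for some $\theta>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem \ref{thm:alg} and part (4) from Theorem
\ref{thm:gap}.

\proofPart{(2)} Fix a rational $c>0$. Turn a 3-\SAT{} formula with
$\nu$ variables into a complex with $s=O(\nu)$ vertices by Lemma
\ref{lem:sat}. Then apply Lemma \ref{lem:thicken} with
$d=2^{\lceil c\nu\rceil}+1$. For large $\nu$ we have $d\geq s+3$ and
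$s\leq g(d)$. So a polynomial time algorithm would solve 3-\SAT{} in
time $2^{O(c\nu)}\nu^{O(1)}$, where the constant in the first exponent
does not depend on $c$. For small $c$ this contradicts ETH.

\proofPart{(3)} A polynomial time reduction from 3-\SAT{} makes
queries with $d\leq\nu^{O(1)}$. For large $\nu$ they all have
$g(d)\leq\sqrt\nu$. Answering them by Theorem \ref{thm:alg} with
$s=\lceil\sqrt\nu\rceil$ would solve 3-\SAT{} in time
$2^{O(\sqrt\nu)}$.
\end{proof}

\end{document}
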